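# Relaxation of a multi-mode Bose-Einstein condensate without ergodicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the classical-field equations of a Bose gas in a periodic three-dimensional box, started from a condensate and a Bose-Einstein cloud with random phases. We prove that the nonlinear solution stays close to the exponential of a linear random sound wave. This holds almost up to times of order the inverse squared amplitude, far beyond the shock time, and uniformly in a sufficiently high cutoff. At temperatures well below the chemical potential, a single run in a large box has the condensate fraction $e^{-\Gamma t}$, with $\Gamma=8\sqrt{\pi n_ca^3}\,k_BT/\hbar$, and its populations settle to a squared Lorentzian. In a box comparable to the coherence length, the time-averaged population depends on the initial phases and the condensate revives. For a high cutoff, neither state is the microcanonical one.

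&nbsp;

Replacing the mode operators of a Bose gas by complex amplitudes has become a standard way to describe a condensate at finite temperature [1–4]. Góral, Gajda and Rzążewski [1] integrated the resulting equations for 729 modes, starting from Bose-Einstein-like populations with random phases. They saw the condensate population relax within milliseconds and then fluctuate about a plateau. They attributed the self-averaging to ergodicity, and left open both that hypothesis and the existence of Fermi-Pasta-Ulam revivals. To our knowledge, no relaxation law has been proved for this initial value problem.

Two kinds of theory come close. The first is the Bogoliubov theory of interaction quenches [5–7], which covers thermal initial states [6]. In its density-phase form [8] it accounts for light-cone prethermalization in one and two dimensions [9]. It does not control the terms it neglects. The second is rigorous. The long-wave theorem of Béthuel, Danchin and Smets [10] concerns localized perturbations, and for a wave filling the box, energy estimates of that kind stop at the shock time. Derivations of wave kinetics [11,12] use randomness to go further, but they treat bounded spectra and no condensate. Here the spectrum diverges as $1/k^2$, and the dispersion is acoustic, so collinear waves are nearly resonant.

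Below we control the full nonlinear equations in this setting and deduce the relaxation law. The scheme of a high-order expansion followed by a stability estimate is that of [11,12]. The main new ingredient is a bound on all diagrams that tolerates both the infrared divergence and the acoustic resonances.

The equations of [1] are

$$i\dot a_{\bf n}=\xi n^2a_{\bf n}+g\sum_{{\bf n}',{\bf n}''}\bar a_{{\bf n}'+{\bf n}''-{\bf n}}\,a_{{\bf n}'}a_{{\bf n}''},$$

with all indices in $\{-K,\dots,K\}^3$. Let $N_k$ denote the populations, $N$ their sum, and $N_c=N_0(0)$. We measure time in units of $1/\mu$, where $\mu=gN_c$, and put $k={\bf n}\sqrt{\xi/\mu}$. The box then has side $L=2\pi\sqrt{\mu/\xi}$, and $\psi=N_c^{-1/2}e^{it}\sum a_{\bf n}e^{ik\cdot x}$ obeys

$$i\partial_t\psi=-\Delta\psi+P\big[(|\psi|^2-1)\psi\big].\tag{1}$$

Here $P$ projects on $|k|_\infty\le k_c=2\pi K/L$. We write $\langle\cdot\rangle$ for the box average and normalize all $L^q$ norms with it. Equation (1) conserves $\langle|\psi|^2\rangle$ and $H=\langle|\nabla\psi|^2+\frac12(|\psi|^2-1)^2\rangle$. The Bogoliubov frequency is $\omega(k)=|k|\sqrt{2+k^2}$ and the sound speed is $c=\sqrt2$.

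The initial populations are $N_k(0)=A/(e^{k^2/\kappa^2}-1)$, with $\kappa^2=k_BT/\hbar\mu$. The phases $\varphi_k$ are independent and uniform, and $\mathbb E$ averages over them. Thus

$$\psi(0)=1+P\sum_{k\ne0}\sqrt{p_k}\,e^{i(k\cdot x+\varphi_k)},\qquad p_k=\frac{\varepsilon f(|k|/\kappa)}{L^3k^2},\qquad f(s)=\frac{s^2}{e^{s^2}-1},\tag{2}$$

where $\varepsilon=A\kappa^2L^3/N_c$. The ideal gas has $A=1$ and $\varepsilon=(8\pi)^{3/2}\kappa^2\sqrt{n_ca^3}$, with $n_c$ the initial condensate density and $a$ the scattering length. The amplitude of the cloud is of order $\delta=\sqrt{\varepsilon\kappa}$.

We fix any $0<b<1/4$ and let $\varepsilon\to0$ with

$$\varepsilon^{1-b}\le\kappa\le1,\qquad\varepsilon^{b-1}\le L\le\varepsilon^{-1/b},\qquad k_c\ge1/\delta .\tag{3}$$

There is no upper limit on the cutoff. Define the time $\tau=\varepsilon^b/\delta^2$ and the random sound wave

$$\Theta(t,x)=-\sum_{k\neq0}h_k(t)\cos(k\cdot x+\varphi_k),\qquad h_k(t)=\frac{\sqrt{p_k(2+k^2)}}{|k|}\,\sin\omega(k)t .\tag{4}$$

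**Theorem 1.** *Assume (3) and let $\eta,M'>0$. For small $\varepsilon$, with probability at least $1-\varepsilon^{M'}$, the solution of (1), (2) satisfies*

$$\min_{\alpha\in\mathbb R}\big\|\psi(t)-e^{i\alpha}e^{i\Theta(t)}\big\|_2\le\varepsilon^{-\eta}(\delta+\delta^2t)\qquad\text{for all }0\le t\le\tau .$$

The shock time is $1/(\kappa\delta)$. For $\kappa=1$, the time $\tau$ is within an arbitrarily small power of the kinetic time $1/\delta^2$. The wave $\Theta$ need not be small, which is why the theorem yields macroscopic relaxation. Put

$$\Gamma=\frac{c\,\varepsilon}{4\pi},\qquad\ell_c=\frac{16\pi}{\varepsilon},\qquad g_1(x,t)=\frac{\langle\psi(\cdot+x)\bar\psi\rangle}{\langle|\psi|^2\rangle}.$$

The quantities $N_0$ and $g_1$ refer to one run, with no average over phases or time.

**Theorem 2.** *Assume (3).*

*(a) Let $\kappa=\varepsilon^\gamma$ with $b<\gamma<1-b$, and let $\varepsilon L\to\infty$. For fixed $\Gamma t>0$ and $x/\ell_c$, in probability,*

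$$\frac{N_0(t)}N\to e^{-\Gamma t},\qquad g_1(x,t)\to\begin{cases}e^{-|x|/\ell_c},&|x|\le2ct,\\[2pt] e^{-\Gamma t(1-ct/|x|)},&|x|\ge2ct.\end{cases}$$

*(b) For any $\kappa$ in (3), including $\kappa=1$, let $\varepsilon^{-b}/\kappa\le t\le\varepsilon^{b-1}$ and $t/L\to0$. Then $(N-N_0(t))/(N\Gamma t)\to1$ in probability.*

The slope in (b) is the one that linear Bogoliubov theory gives; what we add there is its proof. For the ideal-gas initial state, in physical units,

$$\Gamma=8\sqrt{\pi n_ca^3}\;\frac{k_BT}\hbar,\qquad\ell_c=\frac{\hbar^2}{m\,a\,k_BT}.$$

Since $b$ is arbitrary, part (a) covers $k_BT/\hbar\mu\propto(n_ca^3)^s$ for every $s>0$. For $\gamma<1/3$ the whole decay takes place after the shock time.

The fractions $N_k/N$ are the Fourier coefficients of $g_1$. By Lévy's continuity theorem the momentum distribution therefore converges as well. As $\Gamma t$ grows, its limit approaches the stationary density

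$$\frac{\ell_c^3}{\pi^2(1+k^2\ell_c^2)^2}.$$

In a smaller box the fluctuations remain macroscopic and the question of revivals can be answered.

**Theorem 3.** *Assume (3), with $\kappa=\varepsilon^\gamma$ as above and $\varepsilon L=\zeta$ fixed, so that $\tau/L\to\infty$. Define*

$$F(s)=\Big|\int_{[0,1]^3}e^{i\vartheta(s,y)}dy\Big|^2,\qquad\vartheta(s,y)=\frac{\sqrt{2\zeta}}{4\pi^2}\sum_{{\bf n}\ne0}\frac{\sin(|{\bf n}|s)}{n^2}\cos(2\pi{\bf n}\cdot y+\varphi_{\bf n}).$$

*Then $\sup_{t\le\tau}|N_0(t)/N-F(2\pi ct/L)|\to0$ in probability. The function $F$ is almost periodic, and it returns to any neighbourhood of $1$ at a set of times with bounded gaps. The average of $N_0/N$ over $[0,\tau]$ converges to the mean value $\bar F$ of $F$, which is a non-constant random variable.*

We now prove Theorem 1, using three conventions.

- $X\prec Y$ means that $X\le\varepsilon^{-\eta}Y$ for every $\eta>0$ once $\varepsilon$ is small. For random $X$ we allow an exceptional event of probability smaller than any power of $\varepsilon$.
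- *Polynomial* means bounded by $\varepsilon^{-C}$, with $C$ depending only on $b$.
- *Negligible* means $O(\varepsilon^M)$. The exponent $M$ will be large, and the order $p$ of the expansion is chosen after it.

Let $w$ be the part of $\psi(0)-1$ with $|k|\le Q=\kappa\log(1/\varepsilon)$. The rest is negligible together with its derivatives. For $\psi=\sqrt\rho\,e^{i\theta}$ and $\rho=1+\sigma$, Eq. (1) without $P$ reads

$$\partial_t\sigma+2\Delta\theta=-2\nabla\!\cdot\!(\sigma\nabla\theta),\qquad\partial_t\theta+(1-\tfrac12\Delta)\sigma=-|\nabla\theta|^2+G,\tag{5}$$

where $G=-\sigma\Delta\sigma/(2\rho)-|\nabla\sigma|^2/(4\rho^2)$. We take the data $\sigma=2\,{\rm Re}\,w+|w|^2$ and $\theta={\rm Im}\log(1+w)$, and expand the solution in terms $(\sigma_n,\theta_n)$ of degree $n$ in $w,\bar w$.

The variable $z=(1-\frac12\Delta)^{1/2}\sigma+i\sqrt2\,|\nabla|\theta$ determines $\sigma$ and $\nabla\theta$ through bounded multipliers. It satisfies

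$$\partial_tz+i\omega z=-2(1-\tfrac12\Delta)^{1/2}\nabla\!\cdot\!(\sigma\nabla\theta)+i\sqrt2\,|\nabla|\big(G-|\nabla\theta|^2\big).\tag{6}$$

Iterating Duhamel's formula writes $z_n$ as a finite sum over rooted trees with $n$ leaves, each leaf carrying a mode of $w$ or $\bar w$. Let $R$ bound the sum of the moduli of the leaf momenta. Each node has at least two inputs and one output, conserves momentum, and is of one of two kinds.

- An *initial* node comes from the data. Its inputs are leaves and its symbol is $O(1+R)$.
- A *dynamic* node $j$ comes from (6). Its symbol is $O(|k_{\rm out}|(1+R)^2)$. It carries an integral of $e^{i\Omega_js_j}$ from $0$ to the time of its parent, where $\Omega_j$ is a signed sum of the frequencies of its edges.

We shall also need solutions $(\sigma',\theta')$ of the linearization of (5) that equal a unit plane wave at a given time $t_0\le\tau$. They are given by the same trees with one *marked* leaf, which carries that wave. On the path from the marked leaf to the root, the time integrals start at $t_0$.

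**Lemma.** *Let $\kappa\le R\le1/\varepsilon$ and $0\le t\le\tau$. The contribution $Z$ of a tree with $n$ leaves satisfies*

$$\mathbb E|Z(t,x)|^2\prec(1+R)^{Cn}\,\varepsilon R\,\big[\varepsilon R^2\tau(1+\tau/L)\big]^{n-1},\tag{7}$$

*with an absolute constant $C$. A marked leaf costs an additional polynomial factor.*

*Proof.* If the tree has no dynamic node, (7) follows from $\sum_{|q|\le R}p_q\le C\varepsilon R$ and $R\tau\ge1$. We may therefore assume that the root node is dynamic.

*Time integrals.* Let $I(\Omega)$ be the integral over the $d$ dynamic times. Divide the accessible values of $\Omega$ into cubes of side $1/\tau$. We claim that

$$\sum_{\rm cubes}\sup|I|\prec\tau^d.\tag{8}$$

On $[0,\tau]$, write $e^{s/\tau}$ as an absolutely convergent superposition of waves $e^{i\alpha s/\tau}$. This reduces (8) to the case ${\rm Im}\,\Omega_j=1/\tau$. Integration starting from the leaves then gives at most $2^d$ terms, each bounded by $\prod|q_j|^{-1}$. Here $q_j$ is $\Omega_j$ plus a sum of $\Omega$'s of descendants of $j$, and ${\rm Im}\,q_j\ge1/\tau$. Summing in this triangular order gives $O(\tau\log(1/\varepsilon))$ per variable, which proves (8). So we may confine each $\Omega_j$ to an interval of length $1/\tau$, at the price of a factor $\tau$ per dynamic node.

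*The graph.* Expand $\mathbb E|Z|^2$ using two copies of the tree. The phase average is $0$ or $1$, and it is $1$ only if the leaves can be grouped into conjugate pairs. We therefore sum over pairings, with weight $p_q\le C\varepsilon/(L^3q^2)$ for each pair. The two marked leaves form one pair. We sum over its momentum too and give it the same weight, with $|q|$ replaced by $\max(|q|,1/L)$. This costs at most $L^3R^2/\varepsilon$.

Join the two roots to a new vertex $o$, and the two leaves of each pair to a new *pair vertex*. Replace each node with $m$ inputs by a binary tree of $m-1$ *inner* vertices. The resulting graph has $2n-2$ inner vertices, all of degree three, and $n$ independent cycles. Every cycle contains a pair vertex. Each inner vertex has an output edge, pointing along its tree towards $o$. A bridge carries zero momentum. Since the symbol of the root node vanishes at zero output, we may assume that the edges at $o$ are not bridges.

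Give each edge a scale $\lambda_e\le R$ that bounds $\max(|k_e|,1/L)$ and is comparable to it. By merging neighbouring dyadic values we arrange that $\lambda_e>\lambda_{e'}$ implies $|k_e|>4n\lambda_{e'}$. The number of assignments is a power of $\log(1/\varepsilon)$, so we fix one.

Given a threshold $\ell$, call an edge *hard* if $\lambda_e>\ell$ and it is not a bridge. The connected components of the hard edges, for all $\ell$, are the *clusters*. They form a nested family. A cluster has no bridge of its own, because the momentum of such an edge would be a sum of fewer than $4n$ momenta of lower scale.

*Ordering.* Call an ordering of a cluster *good* if its first vertex has degree two in the cluster, every other vertex has an earlier neighbour in it, and every vertex except the last has a later neighbour in it. We claim the following. If $x_1\ne x_2$ have degree two in a cluster, then the cluster has a good ordering from $x_1$ to $x_2$ whose restriction to every subcluster is good.

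We argue by induction. Call the maximal proper subclusters and the remaining single vertices *pieces*. A vertex of a subcluster has at most one edge outside it, and $x_1,x_2$ have none. A path of pieces therefore starts or enters, and ends or leaves, each subcluster at two distinct vertices of degree two in that subcluster.

Choose a simple path of pieces from $x_1$ to $x_2$. Order each piece from entry to exit by induction, and concatenate. If unordered pieces remain, the absence of bridges provides a simple path of unordered pieces attached by two different edges to ordered vertices $y$ and $y'$. Each ordered vertex has at most one edge to an unordered one, so $y\ne y'$. Say $y$ precedes $y'$. Insert the new pieces, each ordered from entry to exit, directly after $y$. Repeating this step proves the claim.

Apply the claim to each maximal cluster. For $x_1$ take $o$, or the end of the bridge leading towards $o$. For $x_2$ take a pair vertex. Combine these orderings into one that begins with $o$.

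Call a vertex *free* if two non-bridge edges lead from it to later vertices. In a good ordering the number of vertices with two later edges is (edges) $-$ (vertices) $+\,1$, the number of independent cycles. Hence exactly $n$ vertices are free, namely $o$ and $n-1$ inner ones.

*Counting.* Visit the vertices in order. Momentum conservation leaves a choice only at a free vertex $v$. There we choose the momentum $q$ of the later edge with the smaller scale, which we denote by $\nu_v$. Attaching one of the $n$ factors $L^{-3}$ to $v$, the normalized number of choices is $O(\nu_v^3)$.

For an inner vertex let $l_v$ be the scale of its output and $m_v$ the smallest scale among its three edges. Replace each of these by $1/\tau$ if it is smaller than $1/\tau$. If $k$ is the known momentum at a free inner vertex, then for every $\alpha$

$$L^{-3}\,\#\big\{|q|\le\nu_v:\ |\omega(q)\pm\omega(k-q)-\alpha|\le1/\tau\big\}\le C(1+R)\Big(1+\frac\tau L\Big)\frac{\nu_v^3}{\tau m_v}.\tag{9}$$

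This is trivial if $m_v\le C\max(1/\tau,1/L)$. Otherwise replace the lattice points by their cells, which widens the window to $W_0=1/\tau+C(1+R)/L$. In terms of $r_1=|q|$ and $r_2=|k-q|$ the volume element is $2\pi r_1r_2\,dr_1dr_2/|k|$. Since $\omega'\ge\sqrt2$, the variable $r_2\le r_1+|k|$ is confined, for fixed $r_1$, to an interval of length $O(W_0)$. The volume is thus $O(\nu_v^3(1/\nu_v+1/|k|)W_0)$, which gives (9).

Put $X_v=\nu_v^3\,l_v/m_v$ for a free inner vertex and $X_v=\tau l_v$ for any other inner vertex. Consider the product of a node's symbol, its factor $\tau$ if it is dynamic, and the choices made at its vertices. Apart from powers of $1+R$ and at most one factor $1+\tau/L$ per free vertex, this product is $O(\prod X_v)$, the product running over the vertices of the node.

To see this, note that $l_v/m_v\ge1$ and $\tau l_v\ge1$. Moreover $m_v\le l_{v'}$ when $v'$ is a child of $v$, so the ratios $l_v/m_v$ telescope along a chain. There are three cases.

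- For an initial node the bound is immediate.
- Suppose a dynamic node, with top vertex $v_0$, contains a non-free vertex. Take such a vertex $v$ closest to the top. Its factor $\tau l_v$, times the ratios along the chain above it, is at least $\tau l_{v_0}$, as required.
- Suppose all vertices of a dynamic node are free, and let $v$ be the one visited last. Its two later edges are external edges of the node, and all other momenta in $\Omega_j$ are already known. So (9) applies at $v$ and turns $\tau l_{v_0}$ into $l_{v_0}/m_v$. The chain from $v$ to $v_0$ supplies this factor.

*Power counting.* Apart from $(1+R)^{Cn}(1+\tau/L)^{n-1}$, we have obtained the bound

$$\varepsilon^n\tau^{n-1}\prod_{\rm pairs}\lambda^{-2}\prod_{\rm free}\nu_v^3\prod_{\rm inner}l_v\prod_{\rm free\ inner}m_v^{-1}=\varepsilon^n\tau^{n-1}R^{2n-1}\exp\Big(-\int_0^Re(\ell)\frac{d\ell}\ell\Big),$$

where

$$e(\ell)=3n_\nu-2n_\lambda+{\bf 1}_{\ell\ge1/\tau}\,(n_l-n_m).$$

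The integers $n_\lambda,n_\nu,n_l,n_m$ count the scales that are at most $\ell$ in the four products. It remains to show that $e\ge0$.

The $n-n_\nu$ free vertices with two hard later edges are as many as the independent hard cycles. These number at most $n-n_\lambda$, because every cycle contains a pair vertex. Hence $n_\nu\ge n_\lambda$.

A vertex counted in $n_m$ but not in $n_\nu$ has two hard later edges and a third edge that is not hard. It is therefore the first vertex of a hard cluster, and this cluster does not contain $o$. Following output edges towards $o$, we must leave the cluster at an inner vertex whose output is not hard. Hence $n_m\le n_\nu+n_l$.

Together these inequalities give $e\ge2(n_\nu-n_\lambda)\ge0$. ∎

Conditions (3) imply $\varepsilon\kappa^2\tau(1+\tau/L)\le2\varepsilon^b$. A polynomial $Z$ of degree $n$ in the $e^{\pm i\varphi_k}$ obeys the hypercontractive bound $(\mathbb E|Z|^q)^{1/q}\le(q-1)^{n/2}(\mathbb E|Z|^2)^{1/2}$ for $q\ge2$ [13]. Each tree also has a deterministic Lipschitz constant in $(t,t_0,x)$ that is a power of $1/\varepsilon$. The Lemma with $R=nQ$, Markov's inequality and a union bound over a fine grid then give, uniformly for $t\le\tau$,

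$$\|w\|_\infty\prec\delta,\qquad\|\sigma_n\|_\infty+\|\nabla\theta_n\|_\infty\prec\delta\,\varepsilon^{(n-1)b/2}.\tag{10}$$

By Bernstein's inequality and (5), each further derivative in space or time costs a factor $\prec\kappa$.

From now on $\sigma$ and $\theta$ denote the sums over $n\le p$, and $U=\sqrt\rho\,e^{i\theta}$. The right sides of (5) are analytic near zero. For large $p$, (10) therefore shows that

$$i\partial_tU=-\Delta U+(\rho-1)U+\mathcal R,$$

with $\mathcal R$ negligible in $L^\infty$ and $\psi(0)-U(0)$ negligible in $C^1$.

To estimate $\theta$ itself, divide Duhamel's formula for ${\rm Im}\,z$ by $|\nabla|$. Both source terms in (6) carry an outer derivative, and $|\sin\omega t|\le\omega t$. Hence $\|\theta_n-\langle\theta_n\rangle\|_2\prec(1+t)\delta^2$ for $n\ge2$. Up to a negligible tail, $\theta_1=\Theta+\cos(\omega t)\,{\rm Im}\,w$. Consequently

$$\|U-e^{i\langle\theta\rangle}e^{i\Theta}\|_2\prec\delta+\delta^2t.\tag{11}$$

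Next put $k_1=\kappa\varepsilon^{-b'}$, where $0<b'<1/4$ is small and depends only on $b$. We choose $b'$ so that, for $R=3k_1$, each additional leaf in (7) gains at least $\varepsilon^{b/2}$. The truncated series $(\sigma',\theta')$ is then polynomially bounded for every plane wave with $|k|\le2k_1$ and every $t_0$. The mean of $\theta'$ is obtained by integrating its equation. The function $Y=U(\sigma'/2\rho+i\theta')$ solves, up to a negligible error,

$$i\partial_tY=\mathcal LY:=-\Delta Y+(2\rho-1)Y+U^2\bar Y .$$

The derivative bounds show that $U$, $e^{i\theta}$, $\rho$ and $Y$ have negligible Fourier tails beyond $k_c/8$. Likewise $\rho^{\pm1/2}$ have negligible tails beyond $k_1$.

It remains to show that $d=\psi-U$ stays small. With $\Pi=1-P$, it satisfies

$$i\partial_td=\mathcal Ld+\mathcal N-S-\mathcal R,\qquad\mathcal N=2U|d|^2+\bar Ud^2+|d|^2d,\qquad S=\Pi\big[(|\psi|^2-1)\psi\big].\tag{12}$$

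Set $D=\varepsilon^{M/3}$, and suppose that $\|d\|_2\le D$ up to some time not exceeding $\tau$. We shall improve this bound to $D/2$. The argument is deterministic.

*Energy.* The energy $H(\psi)$ is conserved and $dH(U)/dt$ is negligible, so $|H(\psi)-H(U)|\le D$. By convexity, $H(\psi)-H(U)\ge\|\nabla d\|_2^2-C\|d\|_2$. Thus $\|\nabla d\|_2^2\le CD$. For large $M$, Sobolev's inequality gives

$$\|d\|_3^3\le\|d\|_2^{3/2}\|d\|_6^{3/2}\le CL^{3/2}D^{9/4},\qquad\|\mathcal N\|_1\le CD^2.\tag{13}$$

These bounds do not depend on $K$.

*Low modes.* Write $r=e^{-i\theta}d=r_<+r_>$, split at $|k|=k_1$. The operator $\mathcal L$ is symmetric for the real scalar product, so it drops out of the time derivative of ${\rm Im}\langle\bar Yd\rangle$. By (12), (13) and the smallness of $\Pi Y$, we get $|{\rm Im}\langle\bar Yd\rangle|\le\varepsilon^{-C}D^2$ at time $t_0$. Now

$${\rm Im}(\bar Yd)=\tfrac12\sigma'\rho^{-1/2}\,{\rm Im}\,r-\theta'\rho^{1/2}\,{\rm Re}\,r .$$

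We thus control all Fourier coefficients of $\rho^{-1/2}{\rm Im}\,r$ and $\rho^{1/2}{\rm Re}\,r$ with $|k|\le2k_1$. Multiplying back by $\rho^{\pm1/2}$ gives

$$\|r_<\|_2\le\varepsilon^{-C}D^2.\tag{14}$$

*High modes.* Here we use the near conservation of the number of quasiparticles. Equation (12) becomes

$$i\partial_tr=(1-\Delta)r+\bar r+Vr+Wr+e^{-i\theta}(\mathcal N-S-\mathcal R).\tag{15}$$

The real function $W$ equals $G$ up to a negligible term, so $\|W\|_\infty\prec\kappa^2\delta^2$. The symmetric real-linear operator $V$ has the quadratic form

$${\rm Re}\langle\bar rVr\rangle=\big\langle2\nabla\theta\cdot{\rm Im}(\bar r\nabla r)+\tfrac12(\Delta\sigma)|r|^2+2\sigma({\rm Re}\,r)^2\big\rangle .$$

Introduce the canonical variable $\chi=\beta^{-1}{\rm Re}\,r_>+i\beta\,{\rm Im}\,r_>$, with $\beta^4=k^2/(2+k^2)$. Then

$$i\partial_t\chi=(\omega+\mathsf A)\chi+\mathsf B\bar\chi+\dots,$$

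where $\mathsf A$ is self-adjoint and $\mathsf B$ is symmetric. The dots stand for the terms due to $W$, to $r_<$, and to the last term of (15).

Since $pQ\ll k_1$, the operators $\mathsf A$ and $\mathsf B$ connect only neighbouring dyadic shells, and it suffices to estimate them shell by shell. On the shell $|k|\sim\lambda\ge k_1$ we have $\beta^2\sim\min(\lambda,1)$, and $\beta=1+O(\lambda^{-2})$ if $\lambda\ge1$. The form above then gives

$$\|\mathsf A\|\prec\delta\lambda,\qquad\|\partial_t^j\mathsf B\|\prec\kappa^j\delta\min(\lambda,1).$$

Only $\mathsf B$ changes $\|\chi\|_2$ at first order, and we remove it by a normal form [14]. Let $\mathcal S\mathsf X=\omega\mathsf X+\mathsf X\omega$. Its inverse $\int_0^\infty e^{-s\omega}\mathsf Xe^{-s\omega}ds$ has norm $O(1/\omega(\lambda))$ on a shell. For an integer $J>1/b'$ define

$$\mathsf X=2\sum_{j<J}(i\partial_t)^j\mathcal S^{-j-1}\mathsf B,\qquad\mathcal A=\|\chi\|_2^2+{\rm Re}\langle\bar\chi\,\mathsf X\bar\chi\rangle .$$

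On a shell $\|\mathsf X\|\prec\delta/(1+\lambda^2)$, so $\mathcal A$ is comparable to $\|\chi\|_2^2$. The contributions to $d\mathcal A/dt$ are as follows.

- The first-order terms add up to ${\rm Im}\langle\bar\chi(2\mathsf B-\mathcal S\mathsf X+i\partial_t\mathsf X)\bar\chi\rangle$. The operator in brackets is $2(i\partial_t)^J\mathcal S^{-J}\mathsf B$, with norm $\prec\delta(\kappa/k_1)^J\le\delta^2$.
- The products of $\mathsf X$ with $\mathsf A$ or $\mathsf B$ have norm $\prec\delta^2$.
- The potential $W$ acts on $\chi$ with norm $\prec\kappa^2\delta^2(1+1/k_1)\le2\delta^2$.
- By (14), the coupling to $r_<$ contributes at most $\varepsilon^{-C}D^3$.

For the last term of (15), write $\mathcal A={\rm Re}\langle\bar r(1+\mathcal K)r\rangle$ with $\mathcal K$ symmetric. The operator $\mathcal K$ is polynomially bounded, and it is $O(\lambda^{-2})$ on shells with $\lambda\ge1+2k_1$. Put $y=e^{i\theta}\mathcal Kr$. Then $\|y\|_{H^2}\le\varepsilon^{-C}D$, and the contribution to be estimated is

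$$2\,{\rm Im}\big\langle(\bar d+\bar y)(\mathcal N-S-\mathcal R)\big\rangle .$$

The quartic part of $\bar d\mathcal N$ is real, so $|{\rm Im}\langle\bar d\mathcal N\rangle|\le C\|d\|_3^3$. The term $\langle\bar dS\rangle$ is negligible because $\Pi d=-\Pi U$. The pairings of $y$ and $\Pi y$ with $\mathcal N$ are at most $\varepsilon^{-C}D^3$, by (13) and $H^2\subset L^\infty$. The same bound holds for the terms with $\mathcal R$ and with $\Pi[(\rho-1)U]$.

There remains the pairing of $\Pi y$ with $(2\rho-1)d+U^2\bar d$. Up to negligible terms it involves only modes above $k_c/2$. It is therefore at most $Ck_c^{-2}\|\chi\|_2^2\le C\delta^2\|\chi\|_2^2$. Altogether,

$$\frac{d\mathcal A}{dt}\le\varepsilon^{-b/2}\delta^2\mathcal A+\varepsilon^{-C}D^{9/4}.$$

Since $\delta^2\tau=\varepsilon^b$, Gronwall's inequality and (14) give $\|d\|_2^2\le\varepsilon^{-C}D^{9/4}$. The exponent $C$ is independent of $M$, so this is below $D^2/4$ for large $M$. By continuity $\|d\|_2\le D$ on all of $[0,\tau]$. Together with (11), this proves Theorem 1. ∎

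For Theorem 2 we need the statistics of $\Theta$. Its covariance is $\mathcal C(x)=\frac12\sum h_k^2\cos k\cdot x$. Suppose that $\kappa t\to\infty$ and $t/L\to0$, with $x/t$ fixed. In the variable $q=kt$, the sum for $\mathcal C/(\varepsilon t)$ is a Riemann sum dominated by $C\min(q^{-2},q^{-4})$. Hence

$$\mathcal C(x)\sim\frac\varepsilon{2\pi^2|x|}\int_0^\infty\frac{\sin^2(ckt)\sin(k|x|)}{k^3}\,dk=\begin{cases}\Gamma t-|x|/\ell_c,&|x|\le2ct,\\[2pt] \Gamma t\cdot ct/|x|,&|x|\ge2ct.\end{cases}\tag{16}$$

To evaluate the integral, regard it as a function of $|x|$. It vanishes at $0$ with slope $\pi ct/2$. Its second derivative is $-\pi/4$ below $2ct$ and zero above.

For fixed integers $j_1,j_2,\dots$, independence of the phases gives

$$\mathbb E\exp\Big(i\sum_ij_i\Theta(x_i)\Big)=\prod_kJ_0\Big(h_k\Big|\sum_ij_ie^{ik\cdot x_i}\Big|\Big).$$

Since $|J_0(s)-e^{-s^2/4}|\le Cs^4$, this differs from its Gaussian value by $O(\Sigma)$, where

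$$\Sigma=\sum h_k^4\le C\varepsilon^2t^4/L^2 .$$

For jointly Gaussian centred variables $u_1,u_2$, the covariance of $e^{iu_1}$ and $e^{iu_2}$ is at most $|\mathbb Eu_1u_2|$ in modulus. By Parseval's identity, $\langle|\mathcal C|\rangle\le C\Sigma^{1/2}$. The box averages of $e^{i\Theta}$ and $e^{i\Theta(\cdot+x)-i\Theta}$ therefore have variance $O(\Sigma^{1/2}+\Sigma)$. Their means are $e^{-\mathcal C(0)/2}$ and $e^{\mathcal C(x)-\mathcal C(0)}$, up to $O(\Sigma)$.

In case (a) we have $\Sigma=O((\varepsilon L)^{-2})\to0$. The error in Theorem 1 is $\prec\delta+\kappa$, which also tends to zero. Since $N_0/N=|\langle\psi\rangle|^2/\langle|\psi|^2\rangle$, part (a) follows from (16).

In case (b), the error in Theorem 1 is $o(\sqrt{\varepsilon t})$. Moreover $\|e^{i\Theta}-1-i\Theta\|_2\le\frac12\|\Theta\|_4^2$, and $\mathbb E\|\Theta\|_4^4\le3\,\mathcal C(0)^2$. Thus $\|\psi-\langle\psi\rangle\|_2=\|\Theta\|_2+o(\sqrt{\varepsilon t})$ in probability. Finally, $\|\Theta\|_2^2$ has mean $\mathcal C(0)\sim\Gamma t$ and variance $O(\Sigma)=o(\varepsilon^2t^2)$. This proves (b). ∎

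In the setting of Theorem 3, put $k=2\pi{\bf n}/L$ and $s=2\pi ct/L$. For fixed ${\bf n}$ we have $\omega(k)t-|{\bf n}|s=O(|k|^3\tau)\to0$ and $f(|k|/\kappa)\to1$. The modes with $|{\bf n}|>n_0$ contribute $O(\zeta/n_0)$ to $\|\Theta\|_2^2$, at all times and for all phases. Hence $\Theta(t,Ly)+\vartheta(s,y)\to0$ in $L^2$, uniformly on $[0,\tau]$, and Theorem 1 gives the stated convergence.

The same tail bound shows that $F$ is a uniform limit of continuous functions of finitely many $\sin(|{\bf n}|s)$. It is therefore almost periodic. Since $F(0)=1$, the revivals follow, and so does the convergence of the time average.

The mean value $\bar F$ is continuous on the torus of phases. It equals $1$ when $\varphi_{\bf n}+\varphi_{-{\bf n}}=\pi$ for all ${\bf n}$, because then $\vartheta=0$. If we instead set the two phases with ${\bf n}=\pm(1,0,0)$ to zero, we get $F(s)=J_0\big(\sqrt{2\zeta}\sin s/2\pi^2\big)^2$, whose mean is below $1$. The law of the phases has full support, so $\bar F$ is not almost surely constant. ∎

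These limits do not depend on the cutoff, whereas the microcanonical ensemble does. At fixed $L$, $N$ and energy window $E_1\le H\le E_2$, the microcanonical condensate fraction tends to $1$ as $K\to\infty$. This ultraviolet catastrophe is well known [15], and we include the short argument.

Measure energies from the ground state. The uniform measure at fixed $N$ projects to Lebesgue measure on the modes $k\ne0$. Split $\psi$ at a large fixed $|k|=R$. On $H\le E_2$ the high part $\psi_>$ is $O(R^{-1/4})$ in $L^4$. Given $\eta$, we can choose $e>0$ and then $R$ with two properties.

- On $H\le E_2$, either of the conditions $N_0/N\le1-\eta$ and $H<E_1$ forces $\|\nabla\psi_>\|_2^2\le E_2-2e$.
- Every field with $\|\nabla\psi_>\|_2^2\le E_2-e$, whose other nonzero modes lie in a small fixed ball, has $H\le E_2$.

The ratio of the two volumes is at most a constant times $(E_2-2e)/(E_2-e)$ raised to the number of high modes, and it tends to zero. For a high cutoff, then, the states described by Theorems 2(a) and 3 are not the microcanonical equilibrium.

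To summarize, we have derived a relaxation law for the condensate from the deterministic multi-mode equations and the random-phase initial state of [1]. The mechanism is the dephasing of long sound waves. In a large box it makes a single run self-averaging, with no appeal to ergodicity. In a box of size comparable to $\ell_c$ it leaves a memory of the initial phases and produces revivals.

The results have definite limits. They concern the classical field and require a cutoff above the populated band. At $k_BT\sim\hbar\mu$ we obtain only the initial slope of the decay, and we say nothing about collisional thermalization at later times. The parameters simulated in [1] lie outside (3). For them the lowest Bogoliubov mode has a quarter period of about 3 ms, which suggests, but does not prove, that the same mechanism contributes to the relaxation seen there.

&nbsp;

[1] K. Góral, M. Gajda, and K. Rzążewski, Opt. Express **8**, 92 (2001).

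[2] M. J. Davis, S. A. Morgan, and K. Burnett, Phys. Rev. Lett. **87**, 160402 (2001).

[3] C. Connaughton, C. Josserand, A. Picozzi, Y. Pomeau, and S. Rica, Phys. Rev. Lett. **95**, 263901 (2005).

[4] P. B. Blakie, A. S. Bradley, M. J. Davis, R. J. Ballagh, and C. W. Gardiner, Adv. Phys. **57**, 363 (2008).

[5] S. S. Natu and E. J. Mueller, Phys. Rev. A **87**, 053607 (2013).

[6] G. I. Martone, P.-É. Larré, A. Fabbri, and N. Pavloff, arXiv:1810.01362. These authors note that the low-momentum modes are not frozen when the initial coupling vanishes.

[7] M. Van Regemortel, H. Kurkjian, M. Wouters, and I. Carusotto, arXiv:1803.07459.

[8] C. Mora and Y. Castin, Phys. Rev. A **67**, 053615 (2003).

[9] T. Langen, R. Geiger, M. Kuhnert, B. Rauer, and J. Schmiedmayer, Nature Phys. **9**, 640 (2013); M. Abuzarli, N. Cherroret, T. Bienaimé, and Q. Glorieux, arXiv:2203.07399.

[10] F. Béthuel, R. Danchin, and D. Smets, arXiv:0809.3512.

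[11] C. Collot and P. Germain, arXiv:1912.10368; I. Ampatzoglou, C. Collot, and P. Germain, arXiv:2107.11819.

[12] Y. Deng and Z. Hani, arXiv:1912.09518 and arXiv:2104.11204. Counting momenta vertex by vertex follows these papers. Power counting over nested clusters comes from renormalization theory; see G. Gallavotti, Rev. Mod. Phys. **57**, 471 (1985). A good ordering of a single cluster is the st-numbering of A. Lempel, S. Even, and I. Cederbaum, in *Theory of Graphs* (Gordon and Breach, 1967).

[13] F. B. Weissler, J. Funct. Anal. **37**, 218 (1980). We use the tensorized hypercontractivity of the Poisson semigroup on the circle.

[14] J. Shatah, Commun. Pure Appl. Math. **38**, 685 (1985).

[15] R. Jordan and C. Josserand, Phys. Rev. E **61**, 1527 (2000); S. Chatterjee, Commun. Pure Appl. Math. **67**, 1737 (2014).
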